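# Clocked initiation of waves in BZ encapsulated vesicles using light: a provably universal computing architecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

An illumination scheme which turns each vesicle of a Belousov-Zhabotinsky (BZ) network into a reusable, one-way NOR gate is reported. The vesicles may be identical, and they communicate only by diffusion of the activator. For Oregonator kinetics it is proved that a three-phase light clock determines exactly which vesicles fire, in networks of any size and over any number of cycles. The tolerances are explicit and depend on neither quantity. Both activating and inhibiting light are covered. A diode, an AND gate and a rewritable memory cell require two, five and six vesicles respectively. Furthermore, a close-packed monolayer can be programmed by light alone to run any finite state machine, with overhead polynomial in the size of its circuit. The results are theorems about the kinetic model, and no experiments or simulations are reported.

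## 1. Introduction

Excitation waves in the BZ reaction have long served as carriers of logical values, see [Adamatzky *et al.* 2005]. Early gates guided the waves through channels [Tóth and Showalter 1995]. Later designs divided the medium into discs, giving arithmetic circuits in simulation [Adamatzky *et al.* 2011] and experiment [Holley *et al.* 2011]. Gates were also built from periodically illuminated valves [Stevens *et al.* 2012]. These designs depend on the relative arrival times of waves, and universality is inferred from the behaviour of small circuits.

[de Lacy Costello *et al.* 2012] carried the approach into lipid stabilised vesicles. They showed that a laser initiates a wave in a quiescent vesicle and that the wave passes to a neighbour. Using spontaneous waves they observed one input case of an OR gate and a first step towards a memory cell. The AND gate, the diode and the resetting of circuits were left open. Subsequent experiments produced a three droplet NOR gate with inhibitory coupling [Wang *et al.* 2016], a light controlled one bit memory [Gizynski and Gorecki 2017] and a programmable array of 25 stirred cells [Parrilla-Gutierrez *et al.* 2020].

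The closest theoretical work is that of [Egbert *et al.* 2019]. They made diffusion directional by driving three time-shifted zones through receiving, transmitting and resetting regimes, and that idea is adopted here. Their evidence was a simulated seven gate adder in a cubic autocatalytic model, and they regarded a bistable regime as necessary to stop errors accumulating. Universal constructions are available for reaction laws designed for the purpose [Hjelmfelt *et al.* 1991], including a proof of robust simulation of Turing machines with unbounded tape [Cotler and Rubinfien 2026]. They do not apply to BZ kinetics.

The work presented in this paper proves that light initiation and vesicle to vesicle transfer suffice for arbitrary circuits with memory in the standard model of the BZ reaction. To our knowledge no such proof has been given before. The mechanism uses refractoriness in place of bistability. A vesicle is first allowed to catch a wave from its neighbours, and is later flashed. It responds to the flash only if it caught no wave, and so computes NOR. The main task is to show that each step returns all concentrations to fixed ranges, so that errors cannot accumulate.

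## 2. Model

### 2.1 Kinetics

Each vesicle obeys the two variable Oregonator [Tyson and Fife 1980], with additional sources of bromide and HBrO₂ as used for light sensitive media [Krug *et al.* 1990, Kádár *et al.* 1997]. The usual variables $u$ (HBrO₂) and $v$ (oxidised catalyst) are rescaled as $X=u/q$ and $Z=fv/q$. Writing $g(X)=(X-1)/(X+1)$,

$$
\begin{aligned}
\varepsilon_i\dot X_i&=X_i-qX_i^2-(Z_i+\Phi_i)\,g(X_i)+S_i+C_i+\xi_i,\\
\dot Z_i&=f_iX_i-Z_i,\qquad\quad C_i=q\sum_jK_{ij}(X_j-X_i).
\end{aligned}\tag{1}
$$

Here $\Phi$ is the bromide source, $S$ is the HBrO₂ source, $C$ is the exchange with touching vesicles and $\xi(t)$ is an arbitrary disturbance. We take

$$q=10^{-4},\qquad 0<\varepsilon_i\le 1/500,\qquad 1.3\le f_i\le1.5,\qquad|\xi_i(t)|\le0.1 .$$

Time dependent coefficients are piecewise continuous. Vesicles are treated as well mixed until section 3.5.

### 2.2 Preparation of the vesicle network

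Any finite arrangement in two or three dimensions is allowed, provided that

$$K_{ij}\ge64\ \text{ for touching vesicles},\qquad\sum_jK_{ij}\le480 .$$

The coefficient $K_{ij}$ is proportional to membrane permeability and contact area, divided by the volume of vesicle $i$. It may drift in time and need not equal $K_{ji}$. With six contacts per vesicle, every $K_{ij}$ may vary independently by ±11% about 72.

Each vesicle is either *idle* or assigned to zone 0, 1 or 2. Zone numbers are read modulo 3, and two vesicles of the same zone must not touch. Zones differ only in their illumination. Initially $1\le X\le1.2$ and $1\le Z\le2.3$ in every vesicle.

### 2.3 Illumination of the network

Three light levels are used (Table 1). Activating light produces HBrO₂ in a medium kept quiescent by a dark supply of bromide. Inhibiting light produces bromide, as in the ruthenium catalysed reaction, and the "flash" is then a short dark interval. Levels may vary within the stated ranges, both between vesicles and in time.

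| Level | Activating light ($550\le\Phi\le600$) | Inhibiting light ($S=0$) |
|---|---|---|
| Hold | $S=0$ | $550\le\Phi\le700$ |
| Transfer | $69\le\Phi-S\le85$ | $10\le\Phi\le45$ |
| Flash | $26\le\Phi-S\le53$ | $0\le\Phi\le1$ |

Table 1. The three light levels for the two types of photochemistry.

Time is divided into *ticks* $n=0,1,2,\dots$ of length $\tau=3.5$, and $t$ is measured from the start of the current tick. Let $\delta=1/30$. In tick $n$:

- Zone $n$ is at the flash level for $0\le t<\delta$.
- Zone $n+1$ is at the transfer level for $\delta\le t<2\delta$.
- In every other case a vesicle is at the hold level.

Data are entered by withholding flashes. We write $b_i(n)=0$ if vesicle $i$ of zone $n$ is left at hold in tick $n$, and $b_i(n)=1$ otherwise.

A vesicle is *quiet* if $X\le31$ and *at rest* if $X\le1.2$. It *fires* in a tick if $X(2\delta)\ge7000$.

## 3. Results and Discussion

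### 3.1 The BZ-vesicle system at the hold level

We repeatedly use the fact that a variable cannot cross a value at which its derivative points strictly back. By inspection of (1) on its faces, the region

$$1\le X\le10^4,\qquad1\le Z\le15000\tag{2}$$

is invariant. Consequently

$$I-0.048X\le C\le480-0.048X,$$

where $I=44.8$ if some neighbour has $X\ge7000$, and $I=0$ otherwise. If a vesicle and all its neighbours are quiet, then $C\le0.048(31-X)$.

At every light level it follows that

$$\varepsilon\dot X\ge0.952X-qX^2-(Z+\Phi)g(X)+S+I-0.1.\tag{3}$$

Since $g\le1$ and $\Phi-S\le700$, this gives

$$\varepsilon\dot X\ge0.952X-qX^2-Z-700.1.\tag{4}$$

At the hold level with $X\ge31$ we have $g\ge15/16$ and $\Phi g>515.6$, so

$$\varepsilon\dot X\le0.952X-qX^2-\tfrac{15}{16}Z-35.\tag{5}$$

The first result shows that a held vesicle acts as an insulator. This is a form of propagation failure [Keener 1987].

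**Lemma 1.** *At the hold level a quiet vesicle stays quiet, whatever its neighbours do. While its neighbours are also quiet, it comes to rest within time 0.002 and stays at rest.*

*Proof.* The right side of (5) is negative at $X=31$. With quiet neighbours and $1.2\le X\le31$,

$$\varepsilon\dot X\le X-550g(X)+1.6\le-47 .$$

The middle expression is convex, so the last inequality need only be checked at the end points. The descent takes at most $30\varepsilon/47<0.002$. ∎

The next result controls the height and duration of a pulse, again regardless of the neighbours.

**Lemma 2.** *Suppose that $X\ge7000$ and $Z\le1014$ at $t=2\delta$, and that the vesicle is at hold for the remainder of the tick. Then it is quiet by $t=1.19$, and $Z\le2910$ on $[2\delta,\tau]$. Moreover $Z\ge46$ throughout the flash window of the next tick.*

*Proof.* At $X=5000$ the right side of (4) equals $1559.9-Z$. Hence $X\ge5000$ until $Z$ first reaches 1550, at a time $t_1$. Meanwhile $\dot Z\ge6500-1550$, so $2\delta\le t_1\le0.381$. Since $\dot Z\ge-Z$, we have $Z\ge1550e^{-3.5}>46$ for $t_1\le t\le\tau+\delta$.

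For the upper bound put $\Theta=Z+16\varepsilon X$, so that $Z\ge\Theta-0.032X$. While $X\ge31$, (5) gives

$$\dot\Theta\le16.732X-16qX^2-16Z\le17.244X-16qX^2-16\Theta\le46462-16\Theta .$$

As $\Theta(2\delta)\le1334$, it follows that $Z\le\Theta\le2910$ until the vesicle is quiet. Afterwards $\dot Z\le46.5-Z$ by Lemma 1, so the bound persists.

For the duration put $\Psi=Z-3\varepsilon X$. While $X\ge31$, (5) gives

$$\dot\Psi\ge-1.556X+3qX^2+\tfrac{29}{16}Z+105\ge\tfrac{29}{16}Z-1913\ge\tfrac{29}{16}(\Psi-1056).$$

Now $\Psi(t_1)\ge1490$ and $\Psi\le Z\le2910$. The vesicle must therefore be quiet by

$$t_1+\tfrac{16}{29}\ln\tfrac{1854}{434}<0.381+0.802<1.19 .\qquad∎$$

The hold level also provides a global reset. By (5), $Z-1.2\varepsilon X$ increases at a rate of at least 42 while $X\ge31$, and it is bounded on (2). If the whole network is held, every vesicle therefore becomes quiet and then comes to rest, after which $\dot Z\le1.8-Z$. The initial conditions of section 2.2 are thus reached from any state in (2), in a time independent of the network.

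### 3.2 Activation of the BZ-vesicle system with light

This section shows when light initiates a pulse and when it does not.

**Lemma 3.** *Let a vesicle have $Z\le14$ at the start of the tick. Suppose that it is quiet on entering either*

- *a flash window, with $Z\le2.3$, or*
- *a transfer window, with $Z\le15.6$ and with a neighbour that has $X\ge7000$ throughout the window.*

*Then $X$ reaches 7000 within time $15.3\varepsilon<\delta$ and stays at or above 7000 until $t=2\delta$. At that time $Z\le1014$.*

*Proof.* Let $Z_0$ be 2.3 or 15.6 respectively, and put $y=X+1$. As long as $Z\le Z_0+X/50$, inequality (3) gives

$$\varepsilon\dot X\ge0.932X-qX^2-(Z_0+\Phi)(1-2/y)+S+I-0.1\ge\gamma(X),$$

where

$$\gamma(X)=\begin{cases}0.9y+2P/y-\beta,&1\le X\le300,\\ q(X-62)(9200-X),&300<X\le7000.\end{cases}$$

The constants $P$ and $\beta$ are given in Table 2. For activating light they are valid because $Z_0+\Phi\ge550$, while $1+Z_0+\Phi-S-I$ is at most 56.3 (flash) or 56.8 (transfer). For inhibiting light, $Z_0+\Phi\le P$ and $\beta=P+1-I$. The second line of $\gamma$ uses $\beta\le57$ together with

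$$q(X-62)(9200-X)=0.9262X-qX^2-57.04 .$$

| Case | $P$ | $\beta$ | $\Delta=7.2P-\beta^2$ | Bound (6) |
|---|---|---|---|---|
| Activating, both windows | 550 | 57 | 711 | < 8.8 |
| Inhibiting, flash | 3.3 | 4.3 | 5.27 | < 10 |
| Inhibiting, transfer | 61 | 17.2 | 143.36 | < 7.7 |

Table 2. Constants for the initiation estimate.

In each case $\gamma\ge0.15X$. On the first range this follows from $0.75y+2P/y\ge\sqrt{6P}\ge\beta$. On the second it follows from concavity and the values at the end points. Hence

$$\dot Z\le1.5X\le10\varepsilon\dot X\le\dot X/50 .$$

So $Z-X/50$, which starts below $Z_0$, cannot increase. The assumption on $Z$ therefore persists until $X$ reaches 7000 or the window ends.

The rise time is at most $\varepsilon\int_1^{7000}dX/\gamma$. With $Q(y)=0.9y^2-\beta y+2P$ we have $y=(Q'+\beta)/1.8$. Extending the integral of $1/Q$ to infinity gives

$$\int_1^{300}\frac{dX}{\gamma}\le\frac1{1.8}\ln\frac{Q(301)}{Q(2)}+\frac{\beta}{0.9\sqrt\Delta}\left(\frac\pi2+\arctan\frac{\beta-3.6}{\sqrt\Delta}\right),\tag{6}$$

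which is below 10 in all three cases. Also

$$\int_{300}^{7000}\frac{dX}{\gamma}=\frac1{0.9138}\ln\frac{6938\cdot8900}{2200\cdot238}<5.3 .$$

The rise thus takes less than $15.3\varepsilon\le0.0306<\delta$.

Finally $\dot Z\le15000$, so $Z\le14+1000$ for $t\le2\delta$. At $X=7000$ the right side of (4) is then at least $1764-1014-700.1>0$, so $X$ cannot fall back. ∎

**Lemma 4.** *Let a vesicle be at rest at the start of a window during which all its neighbours are quiet. It stays quiet at the transfer level. It also stays quiet at the flash level if $Z\ge46$ throughout the window.*

*Proof.* At $X=31$ we have $C\le0$, and so

$$\varepsilon\dot X\le31.1-\tfrac{15}{16}Z-(\Phi-S)+\Phi/16 .$$

For activating light this is at most $31.1-69+37.5<0$ at the transfer level, and at most $31.1-43.1-26+37.5<0$ at the flash level. For inhibiting light at the flash level it is at most $31.1-43.1<0$. For inhibiting light at the transfer level we use $X=3$ instead, where

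$$\varepsilon\dot X\le3-5+0.048\cdot28+0.1<0 .\qquad∎$$

### 3.3 Vesicle to vesicle transfer in networks of any size

For vesicles $i$ in zone $n$, define bits $x_i(n)$ by $x_i(0)=b_i(0)$ and

$$x_i(n)=b_i(n)\ \wedge\ \mathrm{NOR}\{x_j(n-1):j\text{ touches }i\text{ and lies in zone }n-1\}.\tag{7}$$

The NOR of no arguments is 1. The following theorem states that the chemistry follows this rule exactly.

**Theorem 1.** *Under the conditions of section 2, the vesicles which fire in tick $n$ are precisely those of zone $n$ with $x_i(n)=1$, together with their neighbours in zone $n+1$. All other vesicles are quiet throughout the tick. This holds for every $n\ge0$.*

*Proof.* We show by induction that the following also hold at the start of tick $n$.

1. All vesicles are at rest.
2. A vesicle of zone $n$ which fired in tick $n-1$ has $Z\le294$, and will have $Z\ge46$ throughout the flash window. Every other vesicle of zone $n$ has $Z\le2.3$.
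3. In zone $n+1$, $Z\le14$. In zone $n+2$, $Z\le294$.

They hold for $n=0$ by the initial conditions.

*Flash window.* All vesicles which are not flashed stay quiet by Lemma 1. These include every neighbour of a flashed vesicle. A flashed vesicle which fired in tick $n-1$ therefore stays quiet by Lemma 4. Any other flashed vesicle has $X\ge7000$ on $[\delta,2\delta]$ by Lemma 3. By the statement for tick $n-1$, the latter are exactly the vesicles with $x_i(n)=1$.

*Transfer window.* A vesicle of zone $n+1$ has been quiet so far, so $Z(\delta)\le14+46.5\delta<15.6$. If it touches a firing vesicle of zone $n$, it fires by Lemma 3. Otherwise each of its neighbours is idle, or in zone $n+2$, or a non-firing vesicle of zone $n$. By Lemma 1 these remain quiet for the whole tick. The vesicle is then still at rest at $t=\delta$, and it stays quiet by Lemmas 4 and 1. This identifies the vesicles which fire.

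*Recovery.* By Lemmas 1 and 2, all vesicles are quiet by $t=1.19$ and at rest from $t=1.2$ onwards. This gives condition 1 for the next tick. We now integrate $\dot Z\le1.5X-Z$ in three cases.

A vesicle which fired has

$$Z(\tau)\le2910e^{-2.3}+1.8<294 .$$

A vesicle which stayed quiet and began with $Z\le294$ has

$$Z(\tau)\le294e^{-3.5}+46.5(e^{-2.3}-e^{-3.5})+1.8(1-e^{-2.3})<14 .$$

A vesicle of zone $n+1$ which did not fire had only quiet neighbours. It was therefore at rest outside $[\delta,2\delta+0.002]$, and

$$Z(\tau)\le14e^{-3.5}+1.8+46.5\cdot0.036\,e^{-3.43}<2.3 .$$

These three bounds and the last statement of Lemma 2 give conditions 2 and 3 for tick $n+1$. ∎

No constant in this argument depends on the number of vesicles or ticks. The clock also removes differences in arrival time, because every signal is re-emitted at a flash.

### 3.4 Gates, memory cells and finite state machines

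The components left open by [de Lacy Costello *et al.* 2012] follow directly. A *cycle* means three ticks.

**Diode.** Take two touching vesicles in zones 0 and 1. A pulse initiated in the first passes to the second, but a pulse initiated in the second never passes back.

**OR and NOR.** Take a row with zones 0, 1, 0 and inputs $a,b$ at the ends. The middle vesicle fires by transfer exactly when $a\vee b$ holds. It fires at its own flash exactly when $\mathrm{NOR}(a,b)$ holds.

**AND.** In a row with zones 0, 1, 2, 1, 0, the middle vesicle gives $\mathrm{NOR}(\neg a,\neg b)=a\wedge b$. Like the previous gates, it accepts new inputs every cycle.

**Memory.** Take a ring with zones 0, 1, 2, 0, 1, 2. In one cycle the two bits of zone 0 change from $(a,b)$ to $(\neg b,\neg a)$. The states $(0,1)$ and $(1,0)$ are thus stored indefinitely. Either is written by withholding two successive flashes from the vesicle which is to hold 0.

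Larger circuits need no positioning of individual vesicles, since idle vesicles never fire.

**Theorem 2.** *Let the next state and output of a finite state machine be given by a Boolean circuit of size $N$. A close-packed monolayer of polynomially many vesicles can be assigned zones so that, under the conditions of section 2, it runs the machine without error for any number of steps. Each step takes polynomially many ticks. Apart from the flashes which enter the machine's inputs, the illumination is eventually periodic and independent of the data.*

*Proof.* We construct a planar network, place it on the monolayer and then specify its timing.

*Planar network.* We use sources, terminals, two input NOR gates and two way branch points. They are joined by wires which either copy or negate. Every node has degree 1 or 3.

A latch with data input $d$ has its own two sources, $r$ (clear) and $c$ (load), and consists of

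$$s=\mathrm{NOR}(\neg d,\neg c),\qquad A=\mathrm{NOR}(s,B),\qquad B=\mathrm{NOR}(A,r).$$

Its output branches from the wire leading from $B$ to $A$. It is planar, with its input and output on the outside.

Count the outputs of the machine as state bits, and code the initial state by zeros. Draw the circuit from left to right between two columns of latches. Return the outputs of the second column to the first along nested wires.

Crossings occur only in the left to right part, and they are removed in the standard way [McColl 1981]. With $h=\mathrm{NOR}(a,b)$, the planar circuit $\mathrm{NOR}(\mathrm{NOR}(a,h),\mathrm{NOR}(h,b))$ computes $\mathrm{XNOR}(a,b)$. Three copies form a planar crossover, because $e=\mathrm{XNOR}(a,b)$ satisfies $\mathrm{XNOR}(a,e)=b$ and $\mathrm{XNOR}(e,b)=a$. The circuit between the columns remains acyclic and of polynomial size.

*Placement.* Label the monolayer by $\mathbb Z^2$, with contacts along $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. A planar graph with $M$ nodes and degrees at most 4 has a crossing-free drawing along the lines of a square grid, with area $O(M^2)$ [Valiant 1981]. Enlarge such a drawing by a factor of 40 and select the vesicles lying on it.

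Unwanted contacts can occur only next to a bend or a junction, which we place at the origin. Up to exchanging the coordinates and negating both, there are two cases.

- At a bend with arms along $(1,0)$ and $(0,1)$, omit $(0,0)$.
- At a junction with arms along $(1,0)$, $(0,1)$ and $(0,-1)$, replace $(0,1),(0,2)$ by $(-1,1),(-1,2),(-1,3)$.

Selected vesicles now touch only when they are consecutive on a wire.

On a straight run along the first axis, replacing $(k,0)$ by $(k-1,1),(k,1)$ lengthens the wire by one and creates no unwanted contact. The second axis is treated by symmetry. Every wire has a straight run of 30 sites, which has room for five such detours spaced four sites apart. Its length can therefore be given any value modulo 6.

Put every node in zone 0. Give each wire a length of $3m$ contacts, with the zone increasing by one at each contact, and leave all other vesicles idle. By (7), each of the $3m-1$ interior vesicles negates the signal once. The wire thus has a delay of $m$ cycles, and it copies for odd $m$ and negates for even $m$.

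Each node computes the NOR of its incoming wires, and a source emits its bit $b_i$. Branch points and terminals negate their single input, which is compensated by the parity of the incoming wire. The monolayer therefore realises the planar network, with some fixed delay on each wire.

*Timing.* Let $T$ be one more than the sum of all wire delays. A column of latches is written by applying $(r,c)=(1,0),(0,0),(0,1),(0,0)$ for $T$ cycles each. Suppose that $d$ is constant during the last two stages.

The first stage sets $s=B=0$ and $A=1$ and fills the wires of the loop with these values, whatever they held before. The second stage preserves them. In the third stage nothing changes if $d=0$. If $d=1$, then $s=1$ forces $A=0$ and $B=1$ around the loop. The fourth stage returns $s$ to 0 and leaves $B=d$. The latch then holds this value while $r=c=0$, whatever happens to $d$.

Begin by clearing the first column with the first two stages. Then write the second and first columns alternately. Hold the machine's inputs fixed while the second column is written. During each write the other column is constant and the intervening circuit is acyclic, so $d$ has its correct constant value after $T$ cycles. One step of the machine is therefore completed every $8T$ cycles. By Theorem 1 the vesicles follow this Boolean evolution exactly. ∎

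In particular any Boolean circuit, and any Turing machine with a bounded tape, can be run. The same monolayer is reprogrammed by applying the reset of section 3.1 and changing the light masks.

### 3.5 Unstirred vesicles

Perfect mixing is not essential. Let the vesicles be balls $\Omega_i$ with radii in a fixed compact range, and let the $\varepsilon_i$ be bounded away from zero. Inside each ball let (1) hold pointwise without $C$ and $\xi$, and let $X$ and $Z$ diffuse with coefficients $D$ and $D'\ge0$. The catalyst cannot cross the membrane. The activator enters at each contact patch with flux $p_{ij}(X_j-X_i)$, where the $p_{ij}\ge0$ are smooth and uniformly bounded.

Define $K_{ij}$ by $qK_{ij}=\varepsilon_i|\Omega_i|^{-1}\int p_{ij}$, the integral being over the patch. Assume the conditions of section 2, with light and initial concentrations uniform within each vesicle.

**Corollary.** *There is a $D_0$, independent of the network and of the running time, such that Theorems 1 and 2 hold for the volume averages whenever $D\ge D_0$.*

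*Proof.* We use the fast diffusion argument of [Conway *et al.* 1978]. As in [Cotler and Rubinfien 2026], inhomogeneity is treated as a disturbance of the averages.

The maximum principle gives (2) pointwise, so reaction rates and membrane fluxes are uniformly bounded. The Neumann heat kernel $H_t$ of a ball has a Gaussian upper bound for $t\le1$, and converges uniformly and exponentially to $1/|\Omega|$ [Davies 1989]. The integrals of $|H_t-1/|\Omega||$ over the ball and over its surface are therefore $O(t^{-1/2})$ for small $t$ and integrable over $0<t<\infty$.

Duhamel's formula now gives $|X-\bar X|\le L/D$ at all times, where the bar denotes the volume average and $L$ is independent of the network. Since the equation for $Z$ is linear, the maximum principle gives $|Z-\bar Z|\le1.5L/D$. The kinetics are Lipschitz on (2), so the averages satisfy (1) with $\xi=O(1/D)$ uniformly. For large $D$ this gives $|\xi|\le0.1$. ∎

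## 4. Conclusion

This work has shown that, in the Oregonator model, clocked light initiation makes every zoned vesicle a one-way NOR gate which restores its own operating conditions. It supplies the diode, AND gate, memory and reset sought by [de Lacy Costello *et al.* 2012]. Most significantly, a uniform monolayer can run any finite state machine with tolerances that do not tighten as the machine grows or runs for longer.

Several assumptions separate these results from an experiment:

- The Oregonator neglects the consumption of reagents, which limits the life of a closed vesicle. Exchange of bromine between vesicles is also omitted.
- The bound on $\varepsilon$ is about ten times smaller than values commonly simulated. It is sufficient and is not claimed to be necessary.
- The Corollary concerns small vesicles. It does not cover the localised fronts seen in millimetre sized ones.
- The mechanism of laser initiation in the ferroin catalysed cyclohexanedione system has not been established, so representing it by an HBrO₂ source is an assumption. Photoreduction of the catalyst [Tóth *et al.* 2000] is not covered.

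With activating light the transfer level must be set to within about ±1.5%. With inhibiting light it may vary by a factor of 4.5, so ruthenium catalysed droplets appear the more suitable system for a first experimental test.
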